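\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\stab}{\mathcal F}
\DeclareMathOperator{\asdim}{asdim}
\newcommand{\asdimB}{\asdim_{\mathsf B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bx}{Box}

\title{Optimal control for the asymptotic dimension of commutative monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

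\begin{document}

\begin{abstract}
Wang, Yu, and Zhu proved that bounded-to-one actions of a finitely generated commutative monoid of rank $n$ have asymptotic dimension at most $n$. We determine which fiber bounds this conclusion needs and the optimal order of the control function. For $k\ge2$ commuting maps, it suffices that all but one are at most $K$-to-one. For $K\ge2$ the optimal control then has order $r\log^*(Kr)$, and for $K=1$ it is linear. Two commuting maps with fibers of size at most two can have infinite Assouad--Nagata dimension, and two commuting finite-to-one maps can have infinite asymptotic dimension. With no assumption on the fibers, the classical and Borel asymptotic dimensions of an action are each either infinite or equal to an explicit integer not exceeding $n$.
\end{abstract}

\maketitle

\section{Introduction}

Borel asymptotic dimension, introduced by Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST}, is one of the main tools for proving that a Borel equivalence relation is hyperfinite. It has recently been applied to families of commuting maps, that is, to actions of commutative monoids.

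Shinko, Weilacher, and Yu \cite{SWY} proved hyperfiniteness for bounded-to-one Borel actions of countable commutative monoids. They asked whether actions of finitely generated commutative monoids have finite asymptotic dimension, and put the bounded-to-one assumption in parentheses \cite[Question~1.8]{SWY}. Under that assumption, R.~Wang \cite{Wang} obtained a bound exponential in the rank, and J.~Wang, Yu, and Zhu \cite{WYZ} obtained the rank itself. This paper settles how far the assumption can be weakened, and how large the pieces of the covers have to be.

\subsection{Main results}

Throughout, $M$ is a commutative monoid with a finite generating set $S$, and $n=\rk(M)$ is the torsion-free rank of its group completion $M^{\gp}$. An $M$-set $X$ carries the path metric $d$ of the graph with edges $\{x,sx\}$, $s\in S$. Infinite distances are allowed. No condition on fibers is assumed unless it is stated.

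Let $r\ge1$ be an integer. An \emph{$r$-chain} is a finite sequence with consecutive distances at most $r$. A \emph{$(Q,r,R)$-coloring} of $X$ is a coloring with at most $Q$ colors in which the endpoints of every monochromatic $r$-chain are at distance at most $R$. Here $Q$ and $R$ are always finite. We have $\asdim X\le m$, with \emph{control} $R(\cdot)$, if there is an $(m+1,r,R(r))$-coloring for every $r$. The \emph{Assouad--Nagata dimension} is defined by requiring linear control.

\begin{theorem}[{Wang--Yu--Zhu \cite[Theorem~1.2]{WYZ}}]\label{thm:WYZ}
If every $s\in S$ is at most $K$-to-one on $X$, then $\asdim X\le n$, with a control determined by $M,S,K$.
\end{theorem}

Their proof uses compactness and gives no rate for the control. To state our results, define the \emph{corank} $\cork(b)$ of $b\in M$ to be the largest number of linearly independent homomorphisms $M\to(\N,+)$ vanishing at $b$. In $\N^k$, it is the number of zero coordinates of $b$. Let $\log^*x$ be the number of applications of $\log_2$ needed to bring $x$ to at most $1$. Thus $\log^*K^r=0$ for $K=1$, while $\log^*K^r$ and $\log^*(Kr)$ differ by at most one for $K\ge2$.

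\begin{theorem}\label{thm:upper}
Let $b\in M$ satisfy $\cork(b)\le1$. There is $C=C(M,S,b)$ such that, for every integer $K\ge1$ and every $M$-set $X$ on which $b$ is at most $K$-to-one, we have $\asdim X\le n$ with control
\[
 R(r)=Cr\,(1+\log^*K^r).
\]
\end{theorem}

If finitely many elements are bounded-to-one, so is their product, and conversely. Hence nothing is lost by placing the hypothesis on a single element. Theorem~\ref{thm:WYZ} follows by taking the product of all generators, which has corank zero. Neither the condition on $b$ nor the iterated logarithm can be removed.

\begin{theorem}\label{thm:lower}
Let $b\in M$ satisfy $\cork(b)\ge2$. There is $C=C(M,S,b)$ with the following property. For every integer $K\ge4$ there is a countable $M$-set $X_K$ such that $b$ acts as the identity, every $s\in S$ is at most $K$-to-one, and every $(Q,r,R)$-coloring of $X_K$ with $r\ge C$ satisfies
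\[
 R\ge C^{-1}r\,(\log^*K^r-\log^*Q-C).
\]
In particular, each $X_K$ has infinite Assouad--Nagata dimension, and the finite-to-one $M$-set $\bigsqcup_KX_K$ has infinite asymptotic dimension.
\end{theorem}

So the question of Shinko, Weilacher, and Yu has a negative answer once its parenthetical assumption is dropped. Taking $b=1$ in the two theorems gives a classification.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item $\cork(1)\le1$.
\item Every $M$-set has Assouad--Nagata dimension at most $\rk(M)$.
\item Every finite-to-one $M$-set has finite asymptotic dimension.
\item Every bounded-to-one $M$-set has finite Assouad--Nagata dimension.
\end{enumerate}
If they fail, then for $K\ge4$ and large $r$ the best control in Theorem~\ref{thm:WYZ} is $r\log^*(Kr)$, up to factors depending only on $M,S$.
\end{corollary}

For example, the conditions hold for $\Z^{n-1}\times\N$ and fail for $\N^2$. For the standard generators of $\N^k$, the lower bound also holds when $K=2,3$, and we obtain the following.

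\begin{corollary}\label{cor:maps}
Let $f_1,\dots,f_k\colon X\to X$ commute, and suppose that $f_1,\dots,f_{k-1}$ are at most $K$-to-one. The graph they generate together with $f_k$ has asymptotic dimension at most $k$, with control $C_kr(1+\log^*K^r)$. For $k,K\ge2$ and large $r$, this order is optimal, even if $f_k$ is also at most $K$-to-one and any fixed number of colors is allowed.
\end{corollary}

The upper bounds come from a theorem about arbitrary actions. For $X\ne\emptyset$, let $\rk(X)$ be the least $m\ge0$ for which there is a finite $E\subseteq M$ with this property: for every $x\in X$, the fractions $a/a'$ with $a,a'\in E$ and $ax=a'x$ generate a subgroup of $M^{\gp}$ of rank at least $n-m$. Clearly $\rk(X)\le n$.

\begin{theorem}\label{thm:reduce}
There is an integer $C=C(M,S)$ such that the following hold for every nonempty $M$-set $X$.
\begin{enumerate}
\item If $X$ has a $(Q,Cr,R)$-coloring, then it has an $\bigl(n+1,\ r,\ C(R+r+r\log^*Q)\bigr)$-coloring.
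\item If for every $r$ there are $Q,R$ such that $X$ has a $(Q,r,R)$-coloring, then $\asdim X=\rk(X)$. Otherwise $\asdim X=\infty$.
\end{enumerate}
\end{theorem}

In particular, the dimension in Theorem~\ref{thm:upper} is exactly $\rk(X)$.

\subsection{Borel corollaries}

For a Borel action on a standard Borel space, $\asdimB X$ is defined in the same way, using Borel colorings. The proof of Theorem~\ref{thm:reduce} turns Borel colorings into Borel colorings, even when the fibers are uncountable.

\begin{corollary}\label{cor:borel}
Let $X$ be a nonempty Borel $M$-set.
\begin{enumerate}
\item If for every $r$ there are $Q,R$ such that $X$ has a Borel $(Q,r,R)$-coloring, then
\[
 \asdimB X=\asdim X=\rk(X)\le\rk(M).
\]
Otherwise $\asdimB X=\infty$.
\item If every $s\in S$ is at most $K$-to-one, then $\asdimB X\le n$ with control $Cr(1+\log^*(Kr))$, where $C=C(M,S)$.
\end{enumerate}
\end{corollary}

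We do not address the open problem of hyperfiniteness for commuting countable-to-one Borel maps.

\subsection*{Note on related work}

For commuting countable-to-one Borel maps, Gao, Hu, and Zou \cite[Theorems~1.2 and~1.3]{GHZ} characterize finiteness of the strong Borel asymptotic dimension by the Borel chromatic numbers of auxiliary graphs, and show that the classical and Borel dimensions then agree. They find the exact value on the free part, and remark that their technique does not give the sharp bound on the whole space. Corollary~\ref{cor:borel}(1) supplies that bound.

Several ideas below are borrowed. Local algorithms on forward orbits and a notion of stable point appear in \cite{SWY}. The induction on rank, the transport of chains to the group completion, and the gluing of colors follow \cite{WYZ}; an induction on rank also appears in \cite{Wang}. Our Euclidean lemma combines Cole--Vishkin color reduction \cite{CV,GPS}, the dyadic thinning of Kuhn, Moscibroda, and Wattenhofer \cite{KMW}, and the separated faces of Gao and Jackson \cite{GJ}. The lower bound uses the shift graphs of Erd\H{o}s and Hajnal \cite{EH} in the manner of Linial \cite{Linial}.

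\section{Algebraic preliminaries}\label{sec:pre}

Constants implicit in $O(\cdot)$ depend only on $M,S$, and on $b$ when it is present. We often use that $\log^*(xy)\le\log^*x+\lceil\log_2y\rceil$ for $x,y\ge1$, and hence $\log^*(x^y)\le\log^*x+\lceil\log_2y\rceil$ for positive integers $x,y$.

Let $\ell$ be the word length on $M$. As in \cite[Lemma~4.1]{WYZ}, every $M$-set satisfies
\begin{equation}\label{eq:dist}
 d(x,y)=\min\{\ell(a)+\ell(a'):ax=a'y\}.
\end{equation}
Indeed, the right side is at least $d(x,y)$ and is at most one on edges. It obeys the triangle inequality because $ax=a'y$ and $ey=e'z$ imply $(ea)x=(a'e')z$. Consequently, every element of $M$ acts by a $1$-Lipschitz map. Also, if $X'\subseteq X$ is \emph{invariant}, meaning $MX'\subseteq X'$, then its own metric is the restriction of $d$.

Let $\iota\colon M\to M^{\gp}$ be the natural map. By \cite[Lemma~2.9]{WYZ}, a consequence of R\'edei's theorem, there is $c\in M$ such that $\iota(a)=\iota(a')$ implies $ac=a'c$. The set
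\[
 X^\circ=\{x\in X:ax=a'x\text{ whenever }\iota(a)=\iota(a')\}
\]
is invariant, contains $cX$, and is an $\iota(M)$-set. It is Borel if the action is Borel. Colorings of $X$ restrict to $X^\circ$, and a $(Q,r,R)$-coloring $\chi$ of $X^\circ$ gives the $(Q,r,R+2\ell(c))$-coloring $x\mapsto\chi(cx)$ of $X$. Passing to $\iota(M)$ and $X^\circ$ preserves $n$ and coranks, and does not enlarge fibers. It also preserves $\rk(X)$: if $\iota(E)$ works for $X^\circ$, then $cE$ works for $X$.

Therefore, \emph{until Section~\ref{sec:words} we assume that $M$ is a submonoid of $\Gamma=M^{\gp}$}. We also assume $n\ge1$, since for $n=0$ this monoid is finite and the graph components are uniformly bounded.

Write $|u|$ for the word length on $\Gamma$ with respect to $S\cup S^{-1}$, and put $B_\Gamma(r)=\{u:|u|\le r\}$. Fix a homomorphism $u\mapsto\bar u$ with finite kernel from $\Gamma$ onto a lattice in Euclidean $\R^n$. After scaling, there is an integer $\kappa\ge1$ such that
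\begin{equation}\label{eq:norm}
 \|\bar u\|\le|u|\le\kappa(\|\bar u\|+1).
\end{equation}
Since $|B_\Gamma(r)|$ has order $r^n$, we may also assume that, for $1\le r\le R$, the ball $B_\Gamma(R)$ has a partition into at most $\kappa(R/r)^n$ sets of diameter at most $r$. Finally, put
\[
 t=\prod_{s\in S}s,\qquad\text{so that}\qquad d(x,t^jx)\le|S|j.
\]

\begin{lemma}\label{lem:t}
Let $u,v\in\Gamma$ and $x,y\in X$.
\begin{enumerate}
\item If $|u|\le j$, then $t^ju\in M$.
\item If $ax=a'y$ and $\ell(a)+\ell(a')\le r$, then $t^ry=(t^ra/a')x$. In particular, $d(x,y)\le r$ implies $t^ry=(t^ru)x$ for some $u\in B_\Gamma(r)$.
\item If $|u|+|v|\le j$, then $d((t^ju)x,(t^juv)x)\le|v|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part holds because $ts^{\pm1}\in M$ for $s\in S$. For the second, apply $t^r/a'\in M$. For the third, multiply a shortest Cayley path from $u$ to $uv$ by $t^j$. The resulting path lies in $M$ and can be evaluated at $x$.
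\end{proof}

\begin{definition}
An \emph{$r$-period} of $x$ is an element $u\in B_\Gamma(r)$ with $(t^ru)x=t^rx$. Let $V_r(x)\subseteq\R^n$ be the linear span of the vectors $\bar u$, where $u$ ranges over the $r$-periods of $x$. For a subspace $V$, let $\pi_V(u)$ be the orthogonal projection of $\bar u$ to $V^\perp$.
\end{definition}

By commutativity,
\begin{equation}\label{eq:mono}
 V_r(x)\subseteq V_{r'}(ax)\qquad(r\le r',\ a\in M).
\end{equation}
An $r$-period is a relation between two elements of the finite set $t^rB_\Gamma(r)$. Conversely, by Lemma~\ref{lem:t}(2), a relation $ax=a'x$ makes $a/a'$ an $r$-period for all $r\ge\ell(a)+\ell(a')$. Hence
\begin{equation}\label{eq:rank}
 \rk(X)=\min_{r}\max_{x\in X}\codim V_r(x).
\end{equation}

The next lemma says that the directions in $V_r(x)$ collapse to size $O(r)$. Its constant does not depend on the subspace.

\begin{lemma}\label{lem:periods}
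Put $\theta=\kappa(n+2)+1$. Given $x$ and $r$, let $\pi=\pi_{V_r(x)}$. There is a subgroup $H\le\ker\pi$ such that:
\begin{enumerate}
\item every coset $uH$ contains an element $v$ with $|v|\le\theta(\|\pi u\|+r)$;
\item if $W\ge r$ is an integer, $u,v\in B_\Gamma(W)$, and $uH=vH$, then $(t^{\theta W}u)x=(t^{\theta W}v)x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be generated by $r$-periods $h_1,\dots,h_j$ of $x$ whose images form a basis of $V_r(x)$. For (1), write $\bar u=\pi u+\sum\tau_i\bar h_i$ and take $v=u\prod h_i^{-\lfloor\tau_i\rfloor}$. Then $\|\bar v\|\le\|\pi u\|+nr$, and \eqref{eq:norm} applies.

For (2), write $v=u\prod h_i^{k_i}$. Join $0$ to $(k_i)$ in $\Z^j$ by unit steps, staying within $\ell^\infty$-distance one of the straight segment. This gives a sequence from $u$ to $v$ in $\Gamma$ with steps $h_i^{\pm1}$. For each term $g$, the vector $\bar g$ is within $nr$ of the segment $[\bar u,\bar v]$, so
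\[
 |g|\le\kappa(W+nr+1)\le\theta W-r.
\]
Applying $t^{\theta W-r}g\in M$ to $(t^rh_i)x=t^rx$ gives $(t^{\theta W}gh_i)x=(t^{\theta W}g)x$. Thus $(t^{\theta W}g)x$ is constant along the sequence.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

Local symmetry breaking at scale $r$ has to inspect a distance of order $r\log^*Q$. In an induction on rank, the next step is normally run at the scale of the pieces already built, which would cost a new factor $\log^*Q$ each time. We avoid this by recording two quantities for each piece: a delay $N$, and the diameter of its image under $t^N$. Only the delay contains an iterated logarithm, and delays add up during the induction. The diameters stay of order $r$.

In this section we state three lemmas and deduce the upper bounds from them. They are proved in Sections~\ref{sec:reduction}, \ref{sec:stable}, and~\ref{sec:fibers}. The lower bounds are proved in Section~\ref{sec:lower}.

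\subsection{Reduction to labelings}

\begin{definition}
A map $\mu\colon X\to\{1,\dots,Q\}$ is a \emph{labeling of range $\rho$, precision $r$, and delay $P$} if
\[
 \mu(x)=\mu(y)\ \text{ and }\ d(x,y)\le\rho
 \quad\Longrightarrow\quad d(t^Px,t^Py)\le r.
\]
\end{definition}

\begin{lemma}\label{lem:label}
Let $1\le r\le R$ be integers. If $X$ has a $(Q,\rho,R)$-coloring, then it has a labeling of range $\rho$, precision $r$, and delay $3R$ with at most $\kappa Q(R/r)^n$ labels. If the action and the coloring are Borel, the labeling can be chosen Borel.
\end{lemma}

\subsection{The stable part and the induction}

The stable part consists of the points which acquire no short period in a new direction during the delay.

\begin{lemma}\label{lem:stable}
There is an integer $A=A(M,S)\ge3$ with the following property. Suppose that $X$ has a labeling of range $Ar$, precision $r$, and delay $P$ with $Q$ labels. Put
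\[
 N=P+Ar(1+\log^*Q),\qquad \stab=\{x\in X:V_r(x)=V_{Ar}(t^Nx)\}.
\]
Then there is $\chi\colon\stab\to\N$ with $0\le\chi(x)\le\codim V_r(x)$ such that the endpoints $x,y$ of every monochromatic $r$-chain in $\stab$ satisfy
\[
 d(t^Nx,t^Ny)\le(A-2)r.
\]
If the action and the labeling are Borel, so is $\chi$.
\end{lemma}

\begin{proposition}\label{prop:induction}
For each $m\in\{-1,0,\dots,n\}$ there is $C_m=C_m(M,S)$ such that the following holds. Suppose that $\codim V_r(x)\le m$ for all $x\in X$, and that $X$ has a labeling of range $A^{m+1}r$, precision $r$, and delay $P$ with $Q$ labels. Then there are a coloring $X\to\{0,\dots,m\}$ and an integer
\[
 0\le N_m\le C_m(P+r+r\log^*Q)
\]
such that the endpoints $x,y$ of every monochromatic $r$-chain satisfy $d(t^{N_m}x,t^{N_m}y)\le C_mr$. If the action and the labeling are Borel, so is the coloring.
\end{proposition}
\begin{proof}
For $m=-1$ the set $X$ is empty, and we take $C_{-1}=0$. Let $m\ge0$, and take $N,\stab,\chi$ from Lemma~\ref{lem:stable}. By \eqref{eq:mono}, the set
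\[
 X'=\{x\in X:\codim V_{Ar}(x)\le m-1\}
\]
is invariant, and $t^Nx\in X'$ for every $x\notin\stab$. On $X'$ the labeling has range $A^m(Ar)$ and precision $Ar$. The induction hypothesis at scale $Ar$ gives a coloring $\chi'$ of $X'$ and an integer $N_{m-1}$. Extend $\chi$ to $X$ by
\[
 \chi(x)=\chi'(t^Nx)\qquad(x\notin\stab).
\]
In the Borel case, $\stab$ and $X'$ are Borel, and so is this extension.

Put $N_m=N+N_{m-1}$, which is $O(P+r+r\log^*Q)$. Let $x_0,\dots,x_p$ be a monochromatic $r$-chain, and write $y_i=t^Nx_i$ and $I=\{i:x_i\notin\stab\}$. If $I$ is empty, Lemma~\ref{lem:stable} gives the required bound. Otherwise, apply that lemma to each maximal part of the chain inside $\stab$. It shows that $(y_i)_{i\in I}$ is an $Ar$-chain, and that its endpoints are within $Ar$ of $y_0$ and $y_p$, respectively. This chain lies in $X'$ and is monochromatic for $\chi'$. Therefore
\[
 d(t^{N_m}x_0,t^{N_m}x_p)\le(C_{m-1}+2)Ar.\qedhere
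\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce} and Corollary~\ref{cor:borel}]
Suppose that $X$ has a $(Q,A^{n+1}r,R)$-coloring, and put $R'=\lfloor R\rfloor+r$. Lemma~\ref{lem:label} gives a labeling of range $A^{n+1}r$, precision $r$, and delay $3R'$. Its number $Q'$ of labels satisfies
\[
 r\log^*Q'\le r\log^*Q+O(R').
\]
If $m\le n$ and $\codim V_r(x)\le m$ for all $x$, then Proposition~\ref{prop:induction} gives an $(m+1,r,R'')$-coloring with
\[
 R''=C_mr+2|S|N_m=O(R+r+r\log^*Q).
\]
We can always take $m=n$, which proves Theorem~\ref{thm:reduce}(1). By \eqref{eq:mono} and \eqref{eq:rank}, we can take $m=\rk(X)$ for all large $r$. This gives the upper bound in part (2). The inequality $\asdim X\ge\rk(X)$ is Lemma~\ref{lem:ranklower} below, and the last assertion of part (2) is immediate from the definition.

Each step preserves Borel measurability, so Corollary~\ref{cor:borel}(1) follows as well. For its second part, recall that a Borel graph of maximum degree $\Delta<\infty$ has a Borel proper $(\Delta+1)$-coloring \cite[Proposition~4.6]{KST}. Apply this to the graph joining distinct points at distance at most $Cr$. We obtain a Borel $(Q,Cr,0)$-coloring with $Q\le(|S|(K+1)+1)^{Cr}$, and $\log^*Q\le\log^*(Kr)+O(1)$.
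\end{proof}

\subsection{The initial coloring}

The fiber bound is needed only to supply an input for Theorem~\ref{thm:reduce}.

\begin{lemma}\label{lem:initial}
Suppose that $\cork(b)\le1$ and that $b$ is at most $K$-to-one on $X$. For every $r$, there is a $(Q,r,O(r))$-coloring of $X$ with $\log^*Q\le\log^*K^r+O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $C$ be the constant of Theorem~\ref{thm:reduce}. Apply Lemma~\ref{lem:initial} at scale $Cr$, and then Theorem~\ref{thm:reduce}(1). Since $\log^*K^{Cr}\le\log^*K^r+O(1)$, the resulting control has the stated form.
\end{proof}

\section{Reduction}\label{sec:reduction}

In this section, we label each point by its color and its approximate position relative to a common forward image of its piece.

\begin{proof}[Proof of Lemma~\ref{lem:label}]
Write $x\sim y$ if a monochromatic $\rho$-chain joins $x$ to $y$, and put $J(x)=\{(t^Ru)x:u\in B_\Gamma(R)\}$. By Lemma~\ref{lem:t}(2), $x\sim y$ implies $t^Ry\in J(x)$. Choosing one $y$ in each class, we obtain a map $\zeta\colon X\to X$ which is constant on classes and satisfies $\zeta(x)\in J(x)$.

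Enumerate $B_\Gamma(R)$, and let $u_x$ be its first element with $\zeta(x)=(t^Ru_x^{-1})x$. Then
\[
 t^{3R}x=(t^{2R}u_x)\zeta(x).
\]
Partition $B_\Gamma(R)$ into at most $\kappa(R/r)^n$ sets of diameter at most $r$. Label $x$ by its color and the set containing $u_x$. If $x,y$ have the same label and $d(x,y)\le\rho$, then $\zeta(x)=\zeta(y)$ and $|u_x^{-1}u_y|\le r$. Lemma~\ref{lem:t}(3) gives $d(t^{3R}x,t^{3R}y)\le r$.

In the Borel case, it remains to choose $\zeta$ Borel. The relation $\sim$ is analytic, so the sets
\[
 G_0=\{(x,z):\exists y\sim x\ (z=t^Ry)\},\qquad
 G_1=\{(x,z):\exists y\sim x\ (z\notin J(y))\}
\]
are analytic. They are disjoint, and both are unions of classes of the product of $\sim$ with equality. Two disjoint analytic sets saturated under an analytic equivalence relation can be separated by a saturated Borel set \cite[Exercise~14.14]{Kechris}. Let $G\supseteq G_0$ be such a set, disjoint from $G_1$. Its section $G_x$ is a nonempty subset of the finite set $J(x)$ and depends only on the class of $x$. Let $\zeta(x)$ be the least element of $G_x$ in a Borel linear order on $X$.
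\end{proof}

\section{The stable part}\label{sec:stable}

In this section, we prove Lemma~\ref{lem:stable}. We first construct a local coloring rule in Euclidean space, and then run it in the directions orthogonal to the periods.

\subsection{A local rule in Euclidean space}

In one \emph{round} of an algorithm on a graph, each vertex updates its state using its own state and the set of states of its neighbors. We recall a standard fact \cite{CV,GPS}.

\begin{lemma}\label{lem:CV}
For every $\Delta$ there is $q$ with the following property. Given a proper $Q$-coloring of a graph of maximum degree at most $\Delta$, a proper $q$-coloring and a maximal independent set can be computed in $2\log^*Q+q$ rounds. The algorithm depends only on $\Delta$ and $Q$.
\end{lemma}
\begin{proof}
Write the colors as binary strings of equal length. For each neighbor, a vertex records the first position where their strings differ, together with its own digit there. The sets of recorded pairs form a proper coloring with at most $(2\lceil\log_2Q\rceil+1)^\Delta$ colors. If $Q$ exceeds a suitable $q=q(\Delta)$, two such rounds leave at most $\log_2Q$ colors. Once at most $q$ colors remain, go through them in order, selecting each vertex that has no selected neighbor.
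\end{proof}

\begin{lemma}\label{lem:euclid}
There is an integer $D=D(n)\ge2$ such that the following holds for $0\le m\le n$ and $Q,r\ge1$. Call a map $z\colon Y\to\{1,\dots,Q\}$ on a finite set $Y\subseteq\R^m$ \emph{admissible} if
\[
 z(\xi)=z(\eta)\ \text{ and }\ \|\xi-\eta\|\le Dr
 \quad\Longrightarrow\quad\|\xi-\eta\|\le r.
\]
One can assign to every admissible $z$ a coloring $\Phi z\colon Y\to\{0,\dots,m\}$ so that:
\begin{enumerate}
\item the endpoints of every monochromatic $r$-chain in $Y$ are at distance at most $Dr$;
\item $\Phi z(\xi)$ depends only on the partial function $\eta\mapsto z(\xi+\eta)$, $\|\eta\|\le Dr(1+\log^*Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $m\ge1$ and, by scaling, $r=1$. Put $\Delta=(18n+1)^n$, and fix a power of two $L=2^{i_0}>20n(n+1)\Delta$. We require $D\ge9nL$ and will enlarge it at the end.

\emph{Centers.} By admissibility, having equal labels and distance at most one is an equivalence relation on $Y$. Let $Y^*$ consist of the lexicographically least points of its classes. Distinct points of $Y^*$ at distance at most $D$ have different labels.

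Choose $i_1<i_0$ such that distinct points of $Y^*$ are more than $2^{i_1}$ apart, and put $Y_{i_1}=Y^*$. For $i_1<i\le i_0$, join distinct points of $Y_{i-1}$ at distance at most $2^i$. Let $Y_i$ be the maximal independent set computed from $z$ by Lemma~\ref{lem:CV}. That lemma applies: points of $Y_{i-1}$ are more than $2^{i-1}$ apart, so a volume comparison bounds the degree by $5^m\le\Delta$. The result does not depend on $i_1$, because a step with no edges removes nothing. Call the points of $Y_{i_0}$ \emph{centers}. They are more than $L$ apart, and every point of $Y$ is within $1+\sum_{i\le i_0}2^i\le3L$ of a center.

\emph{Cubes.} Call two centers \emph{close} if their $\ell^\infty$-distance is at most $9L$. Each center is close to at most $\Delta$ centers, including itself. For every center $y$ and every $c\in\{0,\dots,m\}$, we choose a cube
\[
 I_{y,c}=y+[-s_{y,c},s_{y,c}]^m,\qquad s_{y,c}\in\Z\cap[3L,4L].
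\]
For $(y,c)\ne(y',c')$ with $y,y'$ close, we require that parallel facets of $I_{y,c}$ and $I_{y',c'}$ lie in hyperplanes more than $2$ apart. To achieve this, use Lemma~\ref{lem:CV} to color the graph of distinct close centers properly, and treat its color classes in order. At each center choose the least permitted $s_{y,0},\dots,s_{y,m}$ in turn. At most $(m+1)\Delta$ earlier cubes are relevant. Each imposes $4m$ conditions, and each condition excludes at most five integers. By the choice of $L$, a permitted value exists.

\emph{Colors.} If $\xi$ is within distance one of two cubes, then their centers are close. Hence $\xi$ is within distance one of at most one facet in each coordinate direction, and of at most $m$ facets altogether. Let $\Phi z(\xi)$ be the least $c$ such that $\xi$ has distance greater than one from the boundary of every cube $I_{y,c}$. A $1$-chain of color $c$ starts in some $I_{y,c}$ and cannot leave it. This cube has diameter at most $8L\sqrt m\le D$, which proves (1).

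All steps commute with translations. A round in the construction of $Y_i$ uses information from distance at most $2^i$, and $\sum_{i\le i_0}2^i=2L$. The choice of the cubes takes $O(1+\log^*Q)$ steps, each using information from distance at most $9nL$. The definitions of $Y^*$ and of the final colors use bounded distances. Thus (2) holds when $D$ is large enough in terms of $n$.
\end{proof}

\subsection{Coloring the stable part}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\mu$ be the labeling. With $\theta$ from Lemma~\ref{lem:periods} and $D$ from Lemma~\ref{lem:euclid}, put
\[
 A=20\theta^2D,\qquad w=Dr(1+\log^*Q),\qquad W=6\theta w,\qquad T=2\theta W.
\]
Then
\begin{equation}\label{eq:budget}
 N=P+20\theta^2w\ge P+T+W+r.
\end{equation}

We first show that $V_r$ is constant on $r$-chains in $\stab$. Let $x,y\in\stab$ and $d(x,y)\le r$, and write $x'=t^ry=(t^ru)x$ with $|u|\le r$. Then $x'\in Mx\cap My$ and $t^Nx,t^Ny\in Mx'$. By \eqref{eq:mono},
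\[
 V_r(x)\subseteq V_r(x')\subseteq V_{Ar}(t^Nx)=V_r(x),
\]
and likewise $V_r(y)=V_r(x')$. We may therefore treat separately each of the finitely many nonempty sets $\stab_V=\{x\in\stab:V_r(x)=V\}$. Fix $V$, write $\pi=\pi_V$, and identify $V^\perp$ with $\R^m$ by a linear isometry, where $m=\codim V$.

Let $Y=\{\xi\in\pi(\Gamma):\|\xi\|\le5w\}$. For $x\in\stab_V$ and $\xi\in Y$, define
\[
 \Omega_x(\xi)=\{(t^Tu)x:|u|\le W,\ \pi u=\xi\},\qquad
 z_x(\xi)=\min\mu(\Omega_x(\xi)).
\]
Since $\theta(5w+r)\le W$, Lemma~\ref{lem:periods}(1) shows that $Y$ is finite and that these sets are nonempty. Together with Lemma~\ref{lem:periods}(2), applied to $2W$, it also gives
\begin{equation}\label{eq:saturated}
 (t^Tu)x\in\Omega_x(\pi u)\qquad\text{whenever }|u|\le2W,\ \pi u\in Y.
\end{equation}
Moreover, if $|u|\le W$, $\eta\in Y$, and $\|\eta-\pi u\|\le Dr$, then
\begin{equation}\label{eq:thin}
 \Omega_x(\eta)\subseteq\{(t^Tuv)x:|v|\le2\theta Dr,\ \pi v=\eta-\pi u\}.
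\end{equation}
Indeed, let $|u'|\le W$ and $\pi u'=\eta$. Choose $v\in u^{-1}u'H$ with $|v|\le\theta(Dr+r)\le2\theta Dr\le W$. Then $u'$ and $uv$ lie in $B_\Gamma(2W)$ and in one coset of $H$, so $(t^Tu')x=(t^Tuv)x$.

\emph{The map $z_x$ is admissible.} Suppose that $z_x(\xi)=z_x(\eta)$ and $\|\xi-\eta\|\le Dr$. By \eqref{eq:thin}, there are points $y=(t^Tu)x$ and $y'=(t^Tuv)x$ with
\[
 \mu(y)=\mu(y'),\qquad|u|\le W,\qquad|v|\le2\theta Dr,\qquad\pi v=\eta-\xi.
\]
Lemma~\ref{lem:t}(3) gives $d(y,y')\le Ar$, so $d(t^Py,t^Py')\le r$. By Lemma~\ref{lem:t}(2), there is $e\in B_\Gamma(r)$ with
\[
 (t^{T+P+r}u)x=(t^{T+P+r}uve)x.
\]
Apply $t^Wu^{-1}\in M$ to both sides. Since $|ve|\le Ar$, the resulting equality and \eqref{eq:budget} show that $ve$ is an $Ar$-period of $t^Nx$. As $V_{Ar}(t^Nx)=V$, we get $\pi(ve)=0$. Hence $\|\eta-\xi\|=\|\pi e\|\le r$.

We can now define
\[
 \chi(x)=\Phi z_x(0)\in\{0,\dots,m\}.
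\]
This color is determined by $V$ and the labels $\mu(ax)$ for $a$ in a fixed finite set, so it is Borel in the Borel case.

\emph{Nearby points give translated maps.} Let $x,y\in\stab_V$ and $t^ry=(t^ru)x$, where $|u|\le r$. Since $T-r\ge2W$, we have $(t^Tv)y=(t^Tvu)x$ for all $|v|\le2W$. If one of $v$ and $vu$ has length at most $W$, then both have length at most $2W$. Applying \eqref{eq:saturated} at $x$ and at $y$ therefore gives
\begin{equation}\label{eq:translate}
 \Omega_y(\xi)=\Omega_x(\xi+\pi u)\qquad\text{whenever }\xi,\ \xi+\pi u\in Y.
\end{equation}

\emph{Monochromatic chains.} Let $x_0,\dots,x_p$ be a monochromatic $r$-chain in $\stab_V$. Choose $u_i\in B_\Gamma(r)$ with $t^rx_i=(t^ru_i)x_{i-1}$, and put $\xi_i=\pi(u_1\cdots u_i)$, with $\xi_0=0$. We prove by induction that $\|\xi_i\|\le Dr$.

Suppose this holds below $i$. Then $\|\xi_j\|\le(D+1)r\le2w$ for all $j\le i$. If $\eta\in\pi(\Gamma)$ and $\|\eta\|\le w$, then all the vectors $\eta+\xi_j-\xi_l$ with $l\le j\le i$ lie in $Y$. Repeated use of \eqref{eq:translate} yields
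\begin{equation}\label{eq:transport}
 \Omega_{x_j}(\eta)=\Omega_{x_0}(\eta+\xi_j)\qquad(j\le i).
\end{equation}
By Lemma~\ref{lem:euclid}(2), $\Phi z_{x_0}(\xi_j)=\Phi z_{x_j}(0)=\chi(x_j)$. So $\xi_0,\dots,\xi_i$ is a monochromatic $r$-chain for $\Phi z_{x_0}$, and Lemma~\ref{lem:euclid}(1) gives $\|\xi_i\|\le Dr$.

Finally, \eqref{eq:transport} gives $t^Tx_p\in\Omega_{x_p}(0)=\Omega_{x_0}(\xi_p)$. By \eqref{eq:thin} with $u=1$ and Lemma~\ref{lem:t}(3),
\[
 d(t^Nx_0,t^Nx_p)\le d(t^Tx_0,t^Tx_p)\le2\theta Dr\le(A-2)r.\qedhere
\]
\end{proof}

\section{Fiber bounds}\label{sec:fibers}

In this section, we prove Lemma~\ref{lem:initial}. The corank condition means that inverting $b$ turns the cone spanned by $M$ into a half-space or the whole space.

\begin{lemma}\label{lem:cone}
Let $\cork(b)\le1$. There are integers $p,c\ge1$ and a homomorphism $\alpha\colon\Gamma\to\Z$, nonnegative on $M$ and possibly zero, such that
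\[
 u^pb^{j}\in M\qquad\text{whenever }\alpha(u)\ge0\text{ and }j\ge cp|u|.
\]
\end{lemma}
\begin{proof}
The cone $\mathcal C$ spanned by the vectors $\bar s$, $s\in S$, is rational with respect to the lattice $\bar\Gamma$. Hence there are finitely many homomorphisms $\alpha_i\colon\Gamma\to\Z$ such that $\bar g\in\mathcal C$ exactly when all $\alpha_i(g)\ge0$. Since $\cork(b)\le1$, those vanishing at $b$ are nonnegative multiples of a single $\alpha$ which is nonnegative on $M$. Take $\alpha=0$ if there are none. The other $\alpha_i$ satisfy $\alpha_i(b)\ge1$. Choose $c\ge1$ bounding all $\alpha_i(s)$, $s\in S$. If $\alpha(u)\ge0$, then $g=ub^{c|u|}$ has $\bar g\in\mathcal C$.

By Gordan's lemma, the monoid $\{g\in\Gamma:\bar g\in\mathcal C\}$ is finitely generated. Each of its elements has a positive power in $M$, because $\bar g$ is a nonnegative rational combination of the $\bar s$ and the kernel of $g\mapsto\bar g$ is finite. A common multiple $p$ of the exponents for its generators works for all its elements.
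\end{proof}

\subsection{The case $K\ge2$}

\begin{proof}[Proof of Lemma~\ref{lem:initial} for $K\ge2$]
Put $j=cpr$. Draw an arrow from $z$ to $z'\ne z$ if $b^jz'=(u^pb^j)z$ for some $u\in B_\Gamma(r)$ with $\alpha(u)\ge0$. The outdegrees are at most $\delta=|B_\Gamma(r)|K^j$. Every nonempty finite subgraph of the underlying graph thus has a vertex of degree at most $2\delta$. By greedy coloring and compactness, this graph has a proper coloring $\lambda$ with $2\delta+1$ colors.

Fix a linear order on $X$. Put $N=(p+1)r$ and $x_v=(t^Nv)x$ for $v\in B_\Gamma(pr)$. The color of $x$ records all the values $\lambda(x_v)$, and which of $<,=,>$ holds between $x_v$ and $x_{v'}$ for each pair $v,v'$. With $\beta=|B_\Gamma(pr)|$, the number of colors is at most $Q=(2\delta+1)^\beta3^{\beta^2}$. Hence $\log_2Q\le(Kr)^{O(1)}$, and $\log^*Q\le\log^*K^r+O(1)$.

Suppose that $x,y$ have the same color, and that $ax=a'y$ with $\ell(a)+\ell(a')\le r$. Put $u=a/a'$. After exchanging $x$ and $y$ if necessary, $\alpha(u)\ge0$. Let $z_i=x_{u^i}$ for $0\le i\le p$. Lemma~\ref{lem:t}(2) gives
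\[
 y_{u^i}=z_{i+1}\qquad(0\le i<p).
\]
Equality of the colors now has two consequences. First, $\lambda(z_0)=\dots=\lambda(z_p)$. Since $b^jz_p=(u^pb^j)z_0$ and $\lambda$ is proper, this forces $z_0=z_p$. Second, the same order relation holds in all the pairs $(z_i,z_{i+1})$. As $z_0=z_p$, that relation is equality. Thus $t^Nx=z_0=z_1=t^Ny$.

The map $t^N$ is therefore constant on monochromatic $r$-chains, and we have a $(Q,r,2|S|N)$-coloring.
\end{proof}

\subsection{The case $K=1$}

\begin{proof}[Proof of Lemma~\ref{lem:initial} for $K=1$]
We need $Q=O(1)$. Since $b$ is injective, $X$ is an invariant subset of the direct limit of $X\xrightarrow{b}X\xrightarrow{b}\cdots$. So we may assume that $b$ is bijective. The action then extends to the monoid $\{ab^{-i}:a\in M,\ i\ge0\}$, each element of which has bounded displacement. By Lemma~\ref{lem:cone}, this monoid contains the group $U=\{u^p:\alpha(u)=0\}$. Fix a word length $|\cdot|_U$ for a finite generating set of $U$, and put
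\[
 \Bx(x,\rho)=\{ut^ix:|u|_U\le\rho,\ 0\le i\le\rho\}.
\]
Either $\alpha=0$ or $\alpha(t)>0$, so $U$ and $t$ generate a subgroup of finite index in $\Gamma$. Choose a set $E$ of coset representatives. After multiplying by a power of $t$, we have $E\subseteq M$. There is an integer constant $c'\ge1$ such that every element of $B_\Gamma(r)$ has the form $eut^i$ with $e\in E$ and $|u|_U,|i|\le c'r$. Writing $B(x,r)$ for the closed ball in $X$, Lemma~\ref{lem:t}(2) gives
\begin{equation}\label{eq:boxes}
 t^{c'r}B(x,r)\subseteq\bigcup_{e\in E}\Bx(ex,2c'r).
\end{equation}

Given an integer $\rho\ge1$, we construct a map with displacement $O(\rho)$ which takes $O(1)$ values on each $\Bx(x,\rho)$. Let
\[
 X_0=\{x:t^ix\in Ux\text{ for some }i\ge1\}.
\]
This set is preserved by $U$ and $t$, and $t$ maps it onto itself. Also, $t$ is injective on $X_0$. Indeed, if $x,y\in X_0$ and $tx=ty$, choose a common $i\ge1$ with $t^ix=ux$ and $t^iy\in Uy$, where $u\in U$. Then $y\in Ux$, so $uy=t^iy=t^ix=ux$. Thus the group $U\times\Z$ acts on $X_0$.

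Let $d'$ be the Schreier metric of $U\times\Z$ on $X_0$ and of $U$ on $X\setminus X_0$. Then $d=O(d')$. Choose a maximal set $Z\subseteq X$ with pairwise $d'$-distances greater than $\rho$, and a map $\nu\colon X\to Z$ with $d'(x,\nu(x))\le\rho$. A $d'$-ball of radius $4\rho$ contains $O(1)$ points of $Z$, since these lift to a $\rho$-separated subset of a ball of radius $4\rho$ in $U$ or $U\times\Z$.

The map induced by $t$ on $U$-orbits has no cycles outside $X_0$, so its graph there is a forest. Hence there is a $U$-invariant function $h\colon X\setminus X_0\to\Z$ with $h(tx)=h(x)-1$ whenever $tx\notin X_0$. Let $\varphi(x)$ be the first point of $x,tx,t^2x,\dots$ which lies in $X_0$ or has $h\in\rho\Z$. It is reached in fewer than $\rho$ steps, and $\varphi$ commutes with $U$. The points $\varphi(t^ix)$, $0\le i\le\rho$, have the form $t^{i'}x$ with $i'<2\rho$. At most two of them lie outside $X_0$, and the others form a set of $d'$-diameter at most $2\rho$. So $\varphi(\Bx(x,\rho))$ lies in three $d'$-balls of radius $3\rho$, and $\nu\varphi$ is the required map.

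By \eqref{eq:boxes}, there is consequently an integer $Q=O(1)$ such that, for every $r$, some map $X\to X$ has displacement $O(r)$ and takes at most $Q$ values on each ball of radius $r$. Let $g$ be this map for the radius $Qr$. We finish with the usual passage from multiplicity to colors. Color $x$ by the least $i\in\{0,\dots,Q-1\}$ with
\[
 g(B(x,ir))=g(B(x,(i+1)r)).
\]
Such an $i$ exists by counting. If $x,y$ both have color $i$ and $d(x,y)\le r$, then each of $g(B(x,ir))$ and $g(B(y,ir))$ contains the other. This set is therefore constant along an $r$-chain of color $i$, and the endpoints of the chain are at distance $O(r)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The rank of an action}

\begin{lemma}\label{lem:ranklower}
Every nonempty $M$-set satisfies $\asdim X\ge\rk(X)$.
\end{lemma}
\begin{proof}
Let $m=\rk(X)\ge1$. The vectors $\bar s$, $s\in S$, span $\R^n$. By compactness of the Grassmannian, there is $\varepsilon>0$ such that every subspace $V$ of codimension $m$ admits $s_1,\dots,s_m\in S$ with
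\[
 \Bigl\|\sum_ik_i\pi_V(s_i)\Bigr\|\ge\varepsilon\|k\|_1\qquad(k\in\R^m).
\]
Fix $L\ge1$. By \eqref{eq:rank}, there are $x\in X$ and such a subspace $V$ containing $V_{3mL}(x)$. For $k\in\{0,\dots,L\}^m$, write $s^k=\prod s_i^{k_i}$. We claim that
\[
 \varepsilon\|k-k'\|_1\le d(s^kx,s^{k'}x)\le\|k-k'\|_1.
\]
The upper bound is clear. For the lower bound, write $as^kx=a's^{k'}x$ with $\ell(a)+\ell(a')=d(s^kx,s^{k'}x)\le mL$. Then $as^k/(a's^{k'})$ is a $3mL$-period of $x$, so $\pi_V(s^k/s^{k'})=\pi_V(a'/a)$. The claim follows from \eqref{eq:norm}.

The Hex theorem \cite{Gale} says that every $m$-coloring of $\{0,\dots,L\}^m$ has a monochromatic chain with steps of $\ell^\infty$-length one joining two opposite faces. Hence every $(m,m,R)$-coloring of $X$ has $R\ge\varepsilon L$. Since $L$ is arbitrary, no such coloring exists.
\end{proof}

\subsection{Deleting letters from both ends}\label{sec:words}

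The model for the construction is the set of finite words, with the two commuting maps that delete the first letter and the last letter. In this subsection $M$ need not be cancellative.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha,\beta\colon M\to\N$ be linearly independent homomorphisms vanishing at $b$. The induced map $M^{\gp}\to\Z^2$ has image of finite index. So there are an integer $p\ge1$ and $a,a'\in M$ such that
\[
 \alpha(a)-\alpha(a')=p=\beta(a')-\beta(a),\qquad \alpha(s),\beta(s)\le p\quad(s\in S).
\]
Put $\lambda=\ell(a)+\ell(a')$ and $q=\lfloor\sqrt K\rfloor\ge2$, so that $q^2\le K\le q^4$.

\emph{The action.} Let $X_K$ be the set of triples $(i,j,\omega)$, where $i,j\in\Z$ and $\omega\colon p\Z\cap[i,j)\to\{0,\dots,q-1\}$, modulo simultaneous translation by $p\Z$. We allow $j\le i$, in which case $\omega$ is empty. An element $e\in M$ acts by
\[
 e(i,j,\omega)=(i+\alpha(e),\ j-\beta(e),\ \omega'),
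\]
where $\omega'$ is the restriction of $\omega$. Then $b$ acts as the identity. A generator deletes at most one letter at each end, so its fibers have at most $q^2$ points.

A word $\omega$ of length $L$ defines the point $[\omega]=(0,pL,\omega)$, with letters at positions $0,p,\dots,p(L-1)$. We need two facts about words $\omega,\omega'$ of length $L$.
\begin{enumerate}
\item[(a)] If $\omega'$ is obtained from $\omega$ by deleting the first $m\le L$ letters and appending $m$ letters, then $d([\omega],[\omega'])\le\lambda m$.
\item[(b)] If $d([\omega],[\omega'])\le R$, then $\omega$ and $\omega'$ have a common factor (a string of consecutive letters) of length at least $L-2R$.
\end{enumerate}
For (a), represent $[\omega']$ on the interval $[pm,p(L+m))$. Both $a^m[\omega]$ and $(a')^m[\omega']$ then have endpoints $m\alpha(a)$ and $pL-m\beta(a)$. Their letters lie in $[pm,pL)$, where the two words agree, so these points are equal. Fact (b) follows from \eqref{eq:dist}, since each generator deletes at most two letters.

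\emph{Blocks.} Let $r\ge5\lambda$, and let $h\ge1$ be the largest integer with $\lambda(2h+3)\le r$. Put $m=2h+3$. Then $r\le7\lambda h\le7\lambda m$. A \emph{block} is a word of length $m$ of the form
\[
 1\,1\,0\,z_1\,0\,z_2\,0\cdots z_h\,0,\qquad z_i\in\{0,\dots,q-1\}.
\]
In a concatenation of blocks, the factor $11$ occurs only at the start of a block. Hence two concatenations with a common factor of length at least $2m$ have a block in common.

Order the $q^h$ blocks linearly. Let $\Sigma_l$ be the directed graph on the strictly increasing $l$-tuples of blocks, with an edge from $(B_1,\dots,B_l)$ to $(B_2,\dots,B_{l+1})$ whenever $B_1<\dots<B_{l+1}$. For $l\ge2$, a proper $c$-coloring of $\Sigma_l$ gives a proper $2^c$-coloring of $\Sigma_{l-1}$: assign to each tuple the set of colors of its extensions by one larger block. Indeed, the color of $(B_1,\dots,B_l)$ belongs to the set assigned to $(B_1,\dots,B_{l-1})$ but not to the set assigned to $(B_2,\dots,B_l)$. The underlying graph of $\Sigma_1$ is complete. Thus a proper $c$-coloring of $\Sigma_l$ forces
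\begin{equation}\label{eq:shift}
 \log^*q^h\le l-1+\log^*c.
\end{equation}

\emph{The estimate.} Fix a $(Q,r,R)$-coloring of $X_K$, and put $l=\lceil2R/m\rceil+2$. By concatenating blocks, regard the vertices of $\Sigma_l$ as points of $X_K$. By (a), directed paths are $r$-chains. The endpoints of a directed path with $l$ edges have no common block, while $lm-2R\ge2m$. By (b), their distance exceeds $R$, so the path is not monochromatic.

Assign to each vertex its color together with the number of edges in a longest monochromatic directed path starting there. This is a proper coloring of $\Sigma_l$ with at most $lQ$ colors. From \eqref{eq:shift} we obtain
\[
 \log^*q^h\le2l+\log^*Q\le\frac{28\lambda R}{r}+6+\log^*Q.
\]
Finally, $K^r\le(q^h)^{28\lambda}$, so $\log^*K^r\le\log^*q^h+O(1)$. This proves the stated inequality.

For fixed $K$ and $Q$, the inequality forces $R/r\to\infty$ as $r\to\infty$, so $X_K$ has infinite Assouad--Nagata dimension. For fixed $r\ge C$ and $Q$, it forces $R\to\infty$ as $K\to\infty$, so $\bigsqcup_KX_K$ has infinite asymptotic dimension.
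\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
In $\N^k$, the element corresponding to $f_1\cdots f_{k-1}$ has corank one and is at most $K^{k-1}$-to-one. Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, let $\alpha,\beta$ be the first two coordinates in the preceding construction. Each standard generator deletes letters from at most one end, so its fibers have at most $q$ points. We may therefore take $q=K$ for any $K\ge2$, and the same estimate holds.
\end{proof}

\end{document}
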